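\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\d{{\rm d}}
\def\PU{{\rm PU}}
\def\Bm{{\mathbb H}_{\mathbb C}^m}
\def\Bn{{\mathbb H}_{\mathbb C}^n}
\def\G{\Gamma}
\def\g{\gamma}
\def\f{\varphi}
\def\om{\omega}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ov{\overline}
\def\fd{\longrightarrow}
\def\Vol{{\rm Vol}}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}

\title[Vertical translations and lattices of $\PU(m,1)$]
{Vertical translations and representations of lattices of $\PU(m,1)$}
\author{Claude}
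\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Milnor-Wood inequality, and of the rigidity in its equality case, for representations into $\PU(n,1)$ of uniform and non-uniform lattices of $\PU(m,1)$, $m\geq 2$. This theorem is due to M.~Burger and A.~Iozzi and was reproved by V.~Koziarz and J.~Maubon. Our argument needs neither bounded cohomology nor harmonic maps: given a measurable boundary map, it mostly consists of Stokes' formula, Fubini's theorem and linear algebra. We also give short proofs of the two companion theorems of Koziarz and Maubon, on finite energy harmonic maps and on punctured surfaces.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Lattices of $\PU(m,1)$ are not superrigid in general. Their representations into $\PU(n,1)$ nevertheless become rigid when a certain characteristic number is as large as possible. For uniform lattices, this was discovered locally by W.~M.~Goldman and J.~J.~Millson (\cite{GM87}), and proved globally by K.~Corlette for $m\geq 2$ (\cite{Co88}) and by D.~Toledo for $m=1$ (\cite{To89}). The non-uniform case was settled by M.~Burger and A.~Iozzi (\cite{BI05,BI08}) and by V.~Koziarz and J.~Maubon (\cite{KM08}).

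Give complex hyperbolic space $\Bm$ the metric of holomorphic sectional curvature $-1$, with K\"ahler form $\om_m$. Let $\G<\PU(m,1)$ be a torsion-free lattice, $m\geq2$, let $M=\G\backslash\Bm$, and let $\rho:\G\fd\PU(n,1)$ be a representation. The de Rham class on $M$ of $f^\star\om_n$ is the same for all smooth $\rho$-equivariant maps $f:\Bm\fd\Bn$. The {\it Burger-Iozzi invariant} is
$$
\tau(\rho)=\frac1{2m}\int_M(\alpha,\om_m)\,dV_m~,
$$
where $\alpha$ is any $L^2$-form in this class and the scalar product is normalized by $(\om_m,\om_m)=2m$. We check in section~\ref{invariant} that this makes sense.

\begin{thmA}
Let $\G$ be a torsion-free lattice of $\PU(m,1)$, $m\geq2$. Every representation $\rho:\G\fd\PU(n,1)$ satisfies $|\tau(\rho)|\leq\Vol(M)$. The two sides are equal exactly when there is a $\rho$-equivariant totally geodesic isometric embedding $\Bm\fd\Bn$. In that case $\rho(\G)$ acts on the image as a lattice.
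\end{thmA}

We know of two earlier proofs in this generality. Koziarz and Maubon construct an equivariant harmonic map, show by a Bochner formula that it is pluriharmonic, and treat separately the maps of real rank at most~2. Burger and Iozzi work with a measurable boundary map $\f$. They use continuous bounded cohomology with coefficients to express $\tau(\rho)$ as an average of Cartan invariants, so that in the equality case $\f$ preserves chains. They then prove a measurable version of a theorem of \'E.~Cartan (\cite{Ca32}), by reducing to $m=n=2$ and adapting Cartan's argument.

We keep the outline of Burger and Iozzi, but replace each of its two main steps by a short direct argument. The integral formula (Proposition~\ref{formula}) is Stokes' formula for triangles inside $\Bm$, and it passes to ideal triangles because a bounded homomorphism into $\R$ vanishes. The measurable Cartan theorem (Proposition~\ref{cartan}) is proved in all dimensions at once: the imaginary part of one linear relation shows that $\f$ conjugates vertical translations to vertical translations, and these determine the Hermitian form. Besides standard facts on complex hyperbolic space and its lattices, the only result quoted in the proof of Theorem~A is the existence of $\f$ (Theorem~\ref{boundary}).

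We also prove the two other theorems of~\cite{KM08}.

\begin{thmB}
Let $\G$ and $\rho$ be as in Theorem~A. If $\rho(\G)$ fixes no point of $\partial\Bn$, there is a $\rho$-equivariant harmonic map $\Bm\fd\Bn$ of finite energy.
\end{thmB}

As in~\cite{KM08}, a general theorem of Corlette reduces this to finding one equivariant map of finite energy. Our construction is the same for all $m\geq 2$ and needs no classification of the cusp groups.

The last theorem concerns the invariant of punctured surfaces introduced in~\cite{KM08}, whose definition is recalled in section~\ref{surfaces}.

\begin{thmC}
Let $M$ be a closed oriented surface with $p\geq1$ points removed, with $\chi(M)<0$, and let $\G=\pi_1(M)$. Every representation $\rho:\G\fd\PU(n,1)$ satisfies $|\tau(\rho)|\leq-2\pi\chi(M)$. The two sides are equal exactly when $\rho$ is faithful and discrete, preserves a complex geodesic $L$, and is induced by a diffeomorphism $M\fd\rho(\G)\backslash L$.
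\end{thmC}

Section~\ref{energy} contains the proof of Theorem~B. Maps preserving chains are studied in section~\ref{chains}. Theorem~A is proved in section~\ref{rigid} and Theorem~C in section~\ref{surfaces}.

\begin{rema}
Several ideas below come from elsewhere. The statements of Propositions~\ref{cartan} and~\ref{formula} are essentially those of Burger and Iozzi, and to the best of our recollection the plan of the proof of Proposition~\ref{nondeg} is theirs too. Averaging a simplex over $\G\backslash\PU(m,1)$ is the smearing method of Gromov and Thurston. M.~B.~Pozzetti (\cite{Po15}), following M.~Bucher, used the cocycle identity to pass from almost all to all ideal triples in the integral formula. She also used the center of the Heisenberg group to show that boundary maps into higher rank targets are rational along chains, and this is the closest precedent we know for Step~1 of Proposition~\ref{cartan}. Finally, computing Toledo's invariant on an ideal triangulation is a known method for type-preserving representations (see \cite{GP03,Wi12}). Section~\ref{surfaces} only carries it out for arbitrary peripheral holonomy.
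\end{rema}

\section{Equivariant maps of finite energy}\label{energy}

Here $\G$ is a torsion-free lattice of $\PU(m,1)$, $m\geq2$, and $\rho:\G\fd\PU(n,1)$ is any representation. The energy of a $\rho$-equivariant map $f$ is $\frac12\int_M\|\d f\|^2dV_m$.

\begin{theo}\label{finite}
There is a smooth $\rho$-equivariant map $f:\Bm\fd\Bn$ of finite energy such that $f^\star\om_n$ is bounded.
\end{theo}

Theorem~B follows by the existence theorem of~\cite{Co92}: if the fundamental group of a complete Riemannian manifold acts isometrically on a Hadamard manifold with no fixed point at infinity, and if some equivariant map has finite energy, then some equivariant harmonic map has finite energy. We shall make no other use of this result.

A subgroup of $\PU(n,1)$ is {\it elementary} if it fixes a point of $\ov{\Bn}=\Bn\cup\partial\Bn$ or preserves a geodesic. By the ping-pong argument, every other subgroup contains a free group of rank two (\cite[\S8.2]{Gr87}).

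\begin{lemma}\label{nilp}
A virtually nilpotent subgroup $H$ of $\PU(n,1)$ preserves a point of $\Bn$, a horosphere, or a geodesic.
\end{lemma}

\begin{proof}
The group $H$ is elementary, so we may assume that it fixes $a\in\partial\Bn$ and that some $h\in H$ moves the horospheres centered at $a$. Then $h$ is hyperbolic, with a second fixed point $b$. Replacing $h$ by a power, we may assume that it lies in a nilpotent normal subgroup $H_0$ of finite index.

If $g\in H$ and $g^{-1}hg$ fixes $b$, then $h$ fixes $gb\neq a$, so $gb=b$. Hence the stabilizer of $b$ in $H_0$ is its own normalizer in $H_0$, and by nilpotency it equals $H_0$. Since $H_0$ is normal, the same observation now applies to every $g\in H$. Thus $H$ preserves the geodesic from $a$ to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Outside a compact set, $M$ consists of finitely many cusps $\Lambda\backslash(N\times[0,+\infty))$, described as follows (see \cite{Go99,HS96}). The group $N$ is the Heisenberg group of dimension $2m-1$. Its center $Z\simeq\R$ commutes with $\Lambda<N\rtimes{\rm U}(m-1)$. The subgroup $\Lambda\cap N$ has finite index in $\Lambda$ and is a uniform lattice of $N$; it is not abelian, since $m\geq2$. The metric is
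$$
dt^2+e^{-2t}\beta^2+e^{-t}q~,
$$
where $\beta^2+q$ is an invariant metric on $N$ and the kernel of the semi-definite form $q$ is tangent to the $Z$-orbits. The volume element is $e^{-mt}dV_N\,dt$.

Equivariant maps are sections of a bundle over $M$ with contractible fibers, so it suffices to construct $f$ in each cusp. We apply Lemma~\ref{nilp} to $\rho(\Lambda)$. Note that a smooth $\Lambda$-equivariant map on $N$ has bounded differential, by cocompactness.

\smallskip
{\it Case 1: $\rho(\Lambda)$ fixes a point of $\Bn$.} Take $f$ constant.

\smallskip
{\it Case 2: $\rho(\Lambda)$ preserves a horosphere.} Horospheres are contractible, so there is a smooth equivariant map $u$ from $N$ to this horosphere. Let $f(x,t)$ be obtained by moving $u(x)$ a distance $2t$ towards its center. As the curvature is at most $-\frac14$, this motion multiplies lengths on the horosphere by at most $e^{-t}$. Lengths on $N\times\{t\}$ are at least $e^{-t}$ times those on $N\times\{0\}$. Hence $\|\d f\|$ is bounded.

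\smallskip
{\it Case 3: $\rho(\Lambda)$ preserves a geodesic}, which we identify with $\R$. Choose $\g_1,\g_2\in\Lambda\cap N$ which do not commute. Their squares act on $\R$ by translations, so the non-trivial element $\g_0=[\g_1^2,\g_2^2]$ of $Z$ acts trivially. Take a smooth equivariant map $N\fd\R$ and average it over the circle $Z/\la\g_0\ra$. The result $u$ is still equivariant and is $Z$-invariant, so $\d u^2\leq Cq$ for some constant $C$. For $f(x,t)=u(x)$ we get $f^\star\om_n=0$ and $\|\d f\|^2\leq Ce^t$. This is integrable against $e^{-mt}dt$ because $m\geq2$.
\end{proof}

\section{Chains and the maps which preserve them}\label{chains}

\subsection{The area cocycle}\label{area}\hfill

This subsection collects classical facts (cf.~\cite{Go99}). We see $\Bn$ as the unit ball of $\C^n$, give $\C^{n+1}$ the form $\la x,y\ra=x_0\bar y_0-\sum_{j\geq1}x_j\bar y_j$, and lift $a\in\ov{\Bn}$ to $\hat a=(1,a)$. Boundary points then correspond to null lines. A {\it chain} is the boundary of a complex geodesic, with the boundary orientation. Two distinct boundary points lie on a unique chain, and three lie on a chain when their lifts are linearly dependent.

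The number $\la\hat a,\hat b\ra$ has positive real part, unless $a=b\in\partial\Bn$, in which case it is zero. With arguments taken in $(-\frac\pi2,\frac\pi2)$ and $\arg0=0$, we set, for $a,b,c\in\ov{\Bn}$,
$$
A(a,b,c)=2\big(\arg\la\hat a,\hat b\ra+\arg\la\hat b,\hat c\ra+\arg\la\hat c,\hat a\ra\big)~.
$$
This function is alternating and satisfies everywhere the cocycle identity
$$
A(b,c,d)-A(a,c,d)+A(a,b,d)-A(a,b,c)=0~.
$$
On triples of distinct points, $A/2$ is a continuous argument of $\la x,y\ra\la y,z\ra\la z,x\ra$, where $x,y,z$ are arbitrary lifts. Since $\PU(n,1)$ is connected, it preserves $A$.

\begin{lemma}\label{bound}
We have $|A(a,b,c)|\leq\pi$, with equality exactly when $a,b,c$ are distinct points of a chain.
\end{lemma}

\begin{proof}
If one of the points, say $a$, lies in $\Bn$, we move it to $0$ and find $|A|=2|\arg\la\hat b,\hat c\ra|<\pi$. By continuity, $|A|\leq\pi$ for three distinct boundary points. Lift these to $x,y,z$ with $\la y,x\ra=\la z,x\ra=1$. Then $A/2$ is an argument of $\la y,z\ra$. The form is negative semi-definite on $x^\perp$ with kernel $\C x$, so
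\begin{equation}\label{re}
2\,\Re\la y,z\ra=-\la y-z,y-z\ra\geq0~,
\end{equation}
with equality exactly when $y-z\in\C x$, that is, when $x,y,z$ are dependent.
\end{proof}

A triple is called {\it positive} if $A=\pi$. It then consists of three distinct points of a chain in their cyclic order.

For $a\in\ov{\Bn}$, let $\theta_a$ be the 1-form on $\Bn$ whose value at $w$ is the differential at $w$ of $A(a,w,\cdot)$. We have $g^\star\theta_{ga}=\theta_a$ for $g\in\PU(n,1)$, and the cocycle identity gives
\begin{equation}\label{theta}
\theta_a-\theta_b=\d A(a,b,\cdot)~.
\end{equation}
The form $\theta_0=2\,\Im(\sum\bar w_j\d w_j)/(1-|w|^2)$ is a primitive of $\om_n$, hence so is every $\theta_a$. At the origin, $\theta_a=-2\,\Im\sum\bar a_j\d w_j$. By invariance, $\|\theta_a\|\leq1$ everywhere, and $\theta_a$ restricts to zero on each geodesic issuing from $a$.

\subsection{The measurable Cartan theorem}\hfill

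Write $G=\PU(m,1)$. All manifolds carry their Lebesgue measure class. For a null vector $x$ over $\xi\in\partial\Bm$, the {\it vertical translations} at $\xi$ are the unitary maps
$$
T_x^s\,y=y-is\la y,x\ra x~,\qquad s\in\R~.
$$
They form a one-parameter group, and $T^s_{\lambda x}=T_x^{|\lambda|^2s}$. By the proof of Lemma~\ref{bound}, the positive triples are parametrized by $(\xi,\eta,T^s_{\hat\xi}\eta)$ with $\xi\neq\eta$ and $s>0$. They form a single $G$-orbit. We call a measurable map $\f:\partial\Bm\fd\partial\Bn$ {\it positive} if it sends almost every positive triple to a positive triple. In particular, $\f(\xi)\neq\f(\eta)$ for almost every $(\xi,\eta)$.

\begin{prop}\label{cartan}
Let $\f$ be a positive map under which the preimage of every chain has measure zero. Then $\f$ is induced, almost everywhere, by a linear map $\C^{m+1}\fd\C^{n+1}$ preserving the Hermitian forms.
\end{prop}

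\begin{proof}
{\it Step 1: $\f$ conjugates vertical translations.} Let $x$ and $x'$ be the standard lifts of $\xi$ and $\f(\xi)$. By positivity, for almost every $(\xi,\eta,s)$ we have
$$
\f(T_x^s\eta)=T_{x'}^{a}\f(\eta)
$$
for a unique real number $a=a(\xi,\eta,s)$, which has the sign of $s$. We show that $a$ does not depend on $\eta$.

By Fubini's theorem, the following holds for almost every choice of $\xi$, of $s$ and of a positive triple $(\eta_1,\eta_2,\eta_3)$. The numbers $a_j=a(\xi,\eta_j,s)$ are defined, the triples $(\f(\eta_j))_j$ and $(\f(T_x^s\eta_j))_j$ are positive, and the chain carrying the first of them misses $\f(\xi)$. Lift $\f(\eta_j)$ to $y_j$ with $\la y_j,x'\ra=1$. Then $x',y_1,y_2$ are independent, so $\Re\la y_1,y_2\ra>0$ by~\eqref{re}, and
$$
y_3=\lambda y_1+(1-\lambda)y_2~,\qquad\lambda\neq0,1~.
$$
The number $\lambda$ is not real, since otherwise $\la y_3,y_3\ra=2\lambda(1-\lambda)\Re\la y_1,y_2\ra\neq0$. The vectors $y_j-ia_jx'$ lift the second triple, so they are dependent too. This forces
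$$
a_3=\lambda a_1+(1-\lambda)a_2~,
$$
and taking imaginary parts gives $a_1=a_2$.

Thus, for almost every $\xi$, $a$ is almost everywhere a measurable function of $s$ alone. Composing two translations gives $a(s+r)=a(s)+a(r)$ for almost every $(s,r)$. Hence $a(s)=k(\xi)s$ almost everywhere, with $k(\xi)>0$. We replace $x'$ by $\sqrt{k(\xi)}\,x'$, and extend $x\mapsto x'$ to all lifts of $\xi$ by $(\lambda x)'=\lambda x'$. Then, for almost every $(\xi,\eta,s)$,
\begin{equation}\label{conj}
\f(T_x^s\eta)=T_{x'}^s\f(\eta)~.
\end{equation}

\smallskip
{\it Step 2: the moduli of Hermitian products are preserved.} Let $x,y$ lift $\xi\neq\eta$. Comparing the vectors $y-is\la y,x\ra x$ and $x-ir\la x,y\ra y$, we see that
$$
T_x^s\eta=T_y^r\xi\quad\Longleftrightarrow\quad sr\,|\la x,y\ra|^2=-1~.
$$
The same criterion holds in the target. Applying $\f$ to the equality on the left and using~\eqref{conj}, we obtain $|\la x',y'\ra|=|\la x,y\ra|$ for almost every $(\xi,\eta)$.

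\smallskip
{\it Step 3: the Hermitian products are preserved.} Fix a lift $x$ of a generic point $\xi$, and identify $\partial\Bm\setminus\{\xi\}$ with the set $H$ of null vectors $y$ such that $\la y,x\ra=1$. Let $\Phi(y)$ be the lift of the image of $y$ under $\f$ such that $\la\Phi(y),x'\ra=1$. By Step~2, for almost every $y$, the vectors $\Phi(y)$ and $y'$ differ by a scalar of modulus one. By~\eqref{conj}, $\Phi(y-isx)=\Phi(y)-isx'$ for almost every $(y,s)$. So Step~2, applied to $y-isx$ and $z$, gives
$$
|\la\Phi(y),\Phi(z)\ra-is|=|\la y,z\ra-is|
$$
for almost every $(y,z,s)\in H^2\times\R$. Hence the two products have the same imaginary part, and the same real part up to sign. Both real parts are non-negative by~\eqref{re}, so $\la\Phi(y),\Phi(z)\ra=\la y,z\ra$ almost everywhere.

A generic $(y_0,\dots,y_m)\in H^{m+1}$ is a basis of $\C^{m+1}$, and the linear map $F$ given by $Fy_j=\Phi(y_j)$ preserves the forms. For almost every $y$, the vector $\Phi(y)-Fy$ is orthogonal to the image of $F$. It is therefore null, because $\Phi(y)$ and $Fy$ are. The orthogonal complement of the image of $F$ is negative definite, so $\Phi(y)=Fy$.
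\end{proof}

\subsection{Equivariant positive maps}\hfill

In the presence of a lattice, the extra hypothesis of Proposition~\ref{cartan} is automatic.

\begin{prop}\label{nondeg}
Let $\G<G$ be a torsion-free lattice, $m\geq2$, and let $\f$ be a positive map, equivariant under $\rho:\G\fd\PU(n,1)$. Then the preimage of every chain has measure zero.
\end{prop}

\begin{proof}
Let $\mu$ be the image under $\f$ of Lebesgue measure. It has no atoms, since $\f(\xi)\neq\f(\eta)$ almost everywhere. Suppose that $\mu(C)>0$ for some chain $C$. We begin with a variant of Steinhaus' theorem on sums of sets of positive measure.

\begin{claim}\label{open}
If $I\subset C$ is an arc with $\mu(I)>0$, then $\f$ sends almost every point of some non-empty open set into $I$.
\end{claim}

\begin{proof}
Choose disjoint subarcs $I_1$, $I_2$ of $I$ of positive measure, with $I_1$ preceding $I_2$, and put $E_j=\f^{-1}(I_j)$. Fix a positive triple $(\xi_1,\eta,\xi_2)$, and a probability measure $\nu$ in the Haar class on the stabilizer $P$ of $\eta$. For $g\in G$, set
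$$
h(g)=\nu\{u\in P\,:\,gu\xi_1\in E_1,\ gu\xi_2\in E_2\}~.
$$
As $P$ is transitive on $\partial\Bm\setminus\{\eta\}$, the image $\nu_j$ of $\nu$ under $u\mapsto u\xi_j$ is absolutely continuous. The bound $|h(g)-h(g')|\leq\sum_j\nu_j(g^{-1}E_j\,\triangle\,g'^{-1}E_j)$ then shows that $h$ is continuous. As $G$ is transitive on pairs of distinct points, Fubini's theorem shows that the open set $\{h>0\}$ is not empty.

For almost every $g$ and $\nu$-almost every $u$, the triple $(gu\xi_1,g\eta,gu\xi_2)$ has positive image. So for almost every $g\in\{h>0\}$, the point $\f(g\eta)$ lies on $C$ between a point of $I_1$ and a point of $I_2$, hence in $I$. The claim follows since $g\mapsto g\eta$ is a submersion.
\end{proof}

Take disjoint closed arcs $I,J\subset C$ of positive measure, and let $U,V$ be the open sets given by the claim. The positive triples whose first two points are in $U$ form an open set, on which the third point is a submersion onto $\partial\Bm$. Hence $\f$ takes almost all its values in $C$. Distinct chains share at most one point, so $\rho(\G)$ preserves $C$, and we get a homomorphism $\rho_C:\G\fd\PU(1,1)$.

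Torsion-free discrete subgroups of $\PU(1,1)$ have cohomological dimension at most~2. But $\G$ contains the fundamental group of a closed aspherical manifold of dimension at least~3, namely $M$ or a cross-section of a cusp. So $\rho_C$ has infinite kernel or non-discrete image. In both cases there are distinct elements $\g_k\in\G$ with $\rho_C(\g_k)\to1$.

Along a subsequence, the maps $\g_k$ converge to a constant $\xi_+$ on the complement of one point of $\partial\Bm$. Since $\G$-orbits in $\partial\Bm$ are dense, we may conjugate the sequence by an element of $\G$ so that $\xi_+\in U$. For large $k$ the open set $\g_kV\cap U$ is then non-empty, and by equivariance $\rho_C(\g_k)J$ meets $I$. This contradicts $\rho_C(\g_k)\to1$.
\end{proof}

\section{Rigidity of representations in dimension $m\geq2$}\label{rigid}

Let $\G$ and $\rho$ be as in Theorem~A, and let $f$ be the map given by Theorem~\ref{finite}.

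\subsection{The invariant as an average}\label{invariant}\hfill

The form $f^\star\om_n$ is bounded, hence $L^2$. To see that $\tau(\rho)$ is well defined, it remains to check that $\int_M\alpha\wedge\om_m^{m-1}=0$ for every integrable exact 2-form $\alpha=\d\sigma$. Let $M_T$ be $M$ with its cusps cut at height $T$. In a cusp centered at $\xi$, the form $\theta_\xi$ descends to a bounded primitive $\theta$ of $\om_m$. Two applications of Stokes' formula give
$$
\int_{M_T}\alpha\wedge\om_m^{m-1}=\int_{\partial M_T}\sigma\wedge\om_m^{m-1}=\int_{\partial M_T}\alpha\wedge\theta\wedge\om_m^{m-2}~.
$$
The last term is an integrable function of $T$, so the limit as $T\to+\infty$ is zero.

Put $\kappa=\tau(\rho)/\Vol(M)$ and let $dg$ be the invariant probability measure on $\G\backslash G$.

\begin{prop}\label{formula}
If $\f:\partial\Bm\fd\partial\Bn$ is measurable and $\rho$-equivariant, then for all $\xi,\eta,\zeta\in\partial\Bm$,
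$$
\int_{\G\backslash G}A\big(\f(g\xi),\f(g\eta),\f(g\zeta)\big)\,dg=\kappa\,A(\xi,\eta,\zeta)~.
$$
\end{prop}

\begin{proof}
Extend $f$ to $\ov{\Bm}$ by setting $f=\f$ on the boundary; no continuity is required. For $a,b,c\in\ov{\Bm}$, let
$$
D(a,b,c)=\int_{\G\backslash G}A\big(f(ga),f(gb),f(gc)\big)\,dg-\kappa\,A(a,b,c)~.
$$
The function $D$ is bounded, alternating and $G$-invariant, and satisfies the cocycle identity everywhere. We show that $D=0$, by induction on the number of ideal vertices. Below, $x,y,z$ denote points of $\Bm$.

\smallskip
{\it No ideal vertex.} Let $e(x,y)$ be the integral of $f^\star\theta_{f(x)}$ along the geodesic segment $[x,y]$. By~\eqref{theta}, for every $a\in\Bn$,
$$
\int_{[x,y]}f^\star\theta_a=e(x,y)+A(a,f(x),f(y))~.
$$
Taking $a=f(y)$ shows that $e(y,x)=-e(x,y)$. Taking $a=f(x)$ on the three sides of a triangle $\Delta$ with geodesic sides and vertices $x,y,z$, Stokes' formula gives
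\begin{equation}\label{stokes}
\int_\Delta f^\star\om_n=A(f(x),f(y),f(z))+e(x,y)+e(y,z)+e(z,x)~.
\end{equation}
For the identity map in place of $f$ we have $e=0$, so that $\int_\Delta\om_m=A(x,y,z)$.

Now replace $\Delta$ by $g\Delta$ in~\eqref{stokes} and integrate over $\G\backslash G$. The function $g\mapsto e(gx,gy)$ is integrable, because $\|\theta_a\|\leq1$ and $\|\d f\|\in L^1(M)$. Its integral vanishes, because some element of $G$ exchanges $x$ and $y$. The average of the forms $g^\star f^\star\om_n$ is $G$-invariant, hence a multiple of $\om_m$, and pairing with $\om_m$ shows that it is $\kappa\,\om_m$. Thus $D(x,y,z)=0$.

\smallskip
{\it One ideal vertex.} The cocycle identity now reads $D(\xi,x,z)=D(\xi,x,y)+D(\xi,y,z)$. So $u\mapsto D(\xi,x,ux)$ is a homomorphism from the stabilizer of $\xi$ to $\R$. It is bounded, hence zero. This stabilizer is transitive on $\Bm$, so $D(\xi,x,y)=0$.

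\smallskip
{\it Two ideal vertices.} By the cocycle identity, $D(\xi,\eta,x)$ does not depend on $x$. Some element of $G$ exchanges $\xi$ and $\eta$, so this number equals its opposite.

\smallskip
{\it Three ideal vertices.} Apply the cocycle identity to $(\xi,\eta,\zeta,x)$.
\end{proof}

\subsection{Proof of Theorem~A}\hfill

We use the standard existence theorem for boundary maps, which goes back to Furstenberg and Zimmer; see~\cite{BM96} for this form. It makes no assumption on $\tau(\rho)$.

\begin{theo}\label{boundary}
If $\G$ is a lattice of $\PU(m,1)$ and $\rho:\G\fd\PU(n,1)$ has non-elementary image, there is a measurable $\rho$-equivariant map $\f:\partial\Bm\fd\partial\Bn$.
\end{theo}

If $\rho(\G)$ fixes $a\in\ov{\Bn}$, then $f^\star\om_n=\d f^\star\theta_a$ is exact on $M$. If it preserves a geodesic, an equivariant map into this geodesic pulls $\om_n$ back to zero. In both cases $\tau(\rho)=0$. Otherwise we have a boundary map $\f$. Proposition~\ref{formula}, applied to a positive triple, and Lemma~\ref{bound} then give $|\kappa|\leq1$. This is the inequality.

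Suppose that $|\kappa|=1$. Conjugating $\rho$ by the complex conjugation of the ball changes the sign of $\kappa$, so we may assume that $\kappa=1$. For a positive triple, the integrand in Proposition~\ref{formula} is at most $\pi$ and has mean $\pi$. It equals $\pi$ almost everywhere, which says that $\f$ is positive. By Propositions~\ref{nondeg} and~\ref{cartan}, $\f$ comes from a linear map preserving the forms. This map induces a holomorphic totally geodesic isometric embedding $F:\Bm\fd\Bn$. For $\g\in\G$, the holomorphic maps $F\circ\g$ and $\rho(\g)\circ F$ have the same boundary values, so $F$ is equivariant. In particular $\rho(\G)$ acts on $F(\Bm)$ as the lattice $F\G F^{-1}$.

Conversely, let $F$ be an equivariant totally geodesic isometric embedding. Complex lines are the only tangent planes of curvature $-1$, so $F$ is holomorphic or antiholomorphic. Then $F^\star\om_n=\pm\om_m$ and $\tau(\rho)=\pm\Vol(M)$.\qed

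\section{The case of punctured surfaces}\label{surfaces}

Let $M$, $\G$ and $\rho$ be as in Theorem~C. We only need section~\ref{area}. Choose a triangulation of $M$ whose vertices are the punctures. It has $-2\chi(M)$ triangles. Lift it to the universal cover $\widetilde M$. The stabilizer $\G_v$ of an ideal vertex $v$ is infinite cyclic, so we can label the vertices equivariantly by points $a_v\in\ov{\Bn}$, with $a_v$ fixed by $\rho(\G_v)$.

Let $f:\widetilde M\fd\Bn$ be smooth and equivariant. The forms $f^\star\theta_{a_v}$ descend to a primitive $\varsigma$ of $f^\star\om_n$ on disjoint discs around the punctures. If $M_0$ is the compact surface left after removing these discs, set
\begin{equation}\label{deftau}
\tau(\rho)=\int_{M_0}f^\star\om_n-\int_{\partial M_0}\varsigma~.
\end{equation}
This does not depend on the discs, by Stokes' formula, nor on the labels, by~\eqref{theta}. The next proposition shows that it does not depend on $f$. It is the invariant of~\cite{KM08}. Indeed, the primitives used there are the forms $-\d^c\log\big((1-|w|^2)/|\la\hat w,\hat a\ra|^2\big)=\theta_a$, and~\eqref{deftau} is the integral of the compactly supported form $f^\star\om_n-\d(\psi\varsigma)$, for a cut-off function $\psi$ equal to $1$ near the punctures.

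\begin{prop}\label{sum}
We have $\tau(\rho)=\sum A(a,b,c)$, where the sum runs over the triangles of $M$ and $a,b,c$ are the labels of a lift of the triangle, in cyclic order.
\end{prop}

\begin{proof}
We may assume that $M_0$ meets each triangle in a hexagon, with three long sides on the edges and three short sides on $\partial M_0$. Consider a lifted long side $\sigma$, oriented from a vertex labelled $a$ to a vertex labelled $b$, and let $x,y$ be the images under $f$ of its initial and final points. By~\eqref{theta} we can define
$$
\e(\sigma)=\int_\sigma f^\star\theta_a-A(a,b,y)=\int_\sigma f^\star\theta_b-A(a,b,x)~.
$$
This number is $\G$-invariant and changes sign when $\sigma$ is reversed.

Take a hexagon with labels $a,b,c$ and long sides $\sigma_1,\sigma_2,\sigma_3$ along $ab$, $bc$, $ca$, and let $x_j,y_j$ be the images of the ends of $\sigma_j$. By Stokes' formula for $f^\star\theta_a$, and~\eqref{theta} on the short sides, its contribution to~\eqref{deftau} is
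$$
\sum_j\int_{\sigma_j}f^\star\theta_a+A(a,b,x_2)-A(a,b,y_1)+A(a,c,x_3)-A(a,c,y_2)~.
$$
The three integrals are respectively
$$
\e(\sigma_1)+A(a,b,y_1)~,
$$
$$
\e(\sigma_2)+A(b,c,y_2)+A(a,b,y_2)-A(a,b,x_2)~,\qquad\e(\sigma_3)-A(a,c,x_3)~.
$$
By the cocycle identity for $(a,b,c,y_2)$, the contribution is thus $A(a,b,c)+\sum_j\e(\sigma_j)$. When we sum over the hexagons, the terms $\e(\sigma)$ cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The inequality follows from Proposition~\ref{sum} and Lemma~\ref{bound}.

Suppose that equality holds. After reversing the orientation of $M$ if necessary, every triangle is labelled by a positive triple. Adjacent triangles have two distinct labels in common. They therefore span ideal triangles in the same complex geodesic, on opposite sides of their common edge. So all labels lie on the boundary of one complex geodesic $L$, which is $\rho(\G)$-invariant.

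Map each triangle of $\widetilde M$ homeomorphically onto the corresponding ideal triangle of $L$, equivariantly and compatibly along the edges. The dual graph of the triangulation of $\widetilde M$ is a tree. Adding one triangle at a time, we see that the triangles of any finite subtree tile a convex ideal polygon. Our map is thus an equivariant homeomorphism onto a convex open set $\Omega\subset L$. In particular $\G$ acts on $L$ faithfully and discretely.

Each $a_v$ is fixed by an element of infinite order, so it lies in the limit set, and $\Omega$ is contained in the convex hull of the limit set. Conversely, $\ov\Omega$ contains this hull, being closed, convex and invariant. So $\rho(\G)\backslash\Omega$ is the interior of the convex core of $\rho(\G)\backslash L$. The rest of this surface consists of finitely many funnels. Hence $\rho$ is induced by a homeomorphism $M\fd\rho(\G)\backslash L$, and, as we are dealing with surfaces, by a diffeomorphism.

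For the converse, we identify $M$ with $\rho(\G)\backslash L$, which at most changes the sign of $\tau(\rho)$, and take for $f$ the inclusion of $L$. Let $M_0$ be the convex core with its cusps cut along horocycles of length $\delta$. The form $\varsigma$ vanishes along the geodesic boundary components, whose lifts issue from the corresponding points $a_v$. Its integral over each horocycle is at most $\delta$ in absolute value. Letting $\delta\to0$ in~\eqref{deftau}, we find that $|\tau(\rho)|$ is the area of the convex core. By the Gauss-Bonnet formula, this area is $-2\pi\chi(M)$.
\end{proof}

\begin{rema}
(i) If equality holds and no peripheral element has hyperbolic image, there is no funnel, so $\rho(\G)$ acts on $L$ as a lattice. This is the addendum on tame representations in~\cite{KM08}.

(ii) The requirement that the diffeomorphism induce $\rho$ is left implicit in~\cite{KM08}, and it is needed. Let $\G=\la\g_1,\g_2\ra<\PU(1,1)$ uniformize the thrice-punctured sphere, with $\g_1$, $\g_2$ and $(\g_1\g_2)^{-1}$ peripheral. The representation $\g_1\mapsto\g_1$, $\g_2\mapsto\g_2^{-1}$ is faithful with image $\G$. It does not achieve equality, since $\g_1\g_2^{-1}$ is not conjugate to a power of a peripheral element.
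\end{rema}

\end{document}
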